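# A Simpler Proof That the Minimum Tile Set Problem Is $\Sigma_2^{\mathsf P}$-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

In the abstract Tile Assembly Model, the minimum tile set problem asks whether a given finite shape can be strictly self-assembled from a given number of tile types. Bryans, Chiniforooshan, Doty, Kari, and Seki proved that this problem is $\Sigma_2^{\mathsf P}$-complete. We give a simpler, self-contained proof in the same setting: temperature 2, with one seed tile that may be placed anywhere. The reduction draws a monotone circuit with a single gadget, which is specified by its coordinates. By monotonicity, each wire can be checked by one cell of the shape. The only general tool is a short lemma on copying an assembly across a cut edge.

## 1 Introduction

In Winfree's abstract Tile Assembly Model (aTAM) [7], square tiles attach one at a time to a structure that grows from a seed. The number of tile types needed to build a shape is a measure of the shape's program size [5]. A tile system may always build the same shape without always putting the same tile types in the same places, and this freedom affects how hard it is to minimize program size.

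Adleman, Cheng, Goel, Huang, Kempe, Moisset de Espanés, and Rothemund [1] showed that minimization is NP-complete for *directed* systems, which have only one terminal assembly. The main theorem of Bryans, Chiniforooshan, Doty, Kari, and Seki [2] is that it becomes $\Sigma_2^{\mathsf P}$-complete without this restriction. We reprove that theorem, and obtain their separation of directed from undirected tile complexity for finite shapes as a corollary. Their separate result on infinite shapes is not treated here.

The overall strategy comes from those two papers. From [1] we take the idea of spending the whole tile budget on trees whose tiles must be reused elsewhere, and of counting tile types by their subtrees. From [2] we take the array of cooperatively placed gadgets with blocked backward growth, the use of competing branches for universal variables, and duplication as a way to control the seed.

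Three changes simplify the argument. Lemma numbers from [2] refer to its arXiv version.

1. **Wires are checked in one direction only.** The gadgets of [2] come in six varieties, with further boundary variants, and carry interlocking notches and binary addresses. Here a wire is checked by one cell, which the sender covers if it sends 1 and the receiver covers if it reads 0. A tile system can misread 1 as 0, but in a monotone circuit this never helps.
2. **The circuit hangs from a single cut edge.** In [2] the array stands on tall pillars, so the tree being counted meets many cycles, and downward growth must be excluded (their Lemma 4.5). Our shape has no pillars. One copying lemma replaces that argument, their Lemma 4.1, and the theory of minimal tile sets for trees from [1]. It also handles the position of the seed.
3. **A gadget is recognized from one tile.** A dead-end line identifies the tile at the center of each gadget, and the gadget can be grown from that tile. We never need to determine how the tile got there.

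The copying lemma is a splicing argument of a familiar kind; compare the window movie lemma of [4]. Relaxing equalities between neighboring gadgets to inequalities is also familiar from other geometric reductions, such as [3]. The only result we use without proof is the $\Sigma_2^{\mathsf P}$-completeness of deciding sentences $\exists x\,\forall y\,\psi(x,y)$ with $\psi$ in disjunctive normal form [6, 8].

## 2 Abstract Tile Assembly Model

A *cell* is a point of $\mathbb Z^2$, and cells at distance 1 are *neighbors*. A *shape* is a connected set of cells, regarded as a graph. A *tile type* has a *glue* on each of its four sides, consisting of a label and a nonnegative integer strength. An *assembly* is a partial map from cells to tile types.

A *tile assembly system* (TAS) consists of a finite set of tile types and one *seed* tile placed at some cell. A tile may attach at a vacant cell if those of its glues that match the abutting glues of its neighbors have total strength at least 2. An assembly is *producible* if it arises from the seed by such attachments. It is *terminal* if it is producible and admits no further attachment.

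A TAS *strictly self-assembles* $S$ if every terminal assembly has domain $S$. It is *directed* if it has only one terminal assembly. Let $\mathrm C^{\rm tc}(S)$ be the least number of tile types in a TAS that strictly self-assembles $S$, and let $\mathrm C^{\rm dtc}(S)$ be the same minimum over directed systems.

We may assume that every positive strength is 1 (a *single* glue) or 2 (a *double* glue), and that any glue that no tile type can match has strength 0. If a TAS strictly self-assembles a finite shape $S$, then two facts follow.

* **(F1)** Every producible assembly extends to a terminal one, and so lies inside $S$. In particular, none of its double glues faces a cell outside $S$.
* **(F2)** In a terminal assembly, every *bridge* (cut edge) of $S$ carries matching double glues, because the first tile placed beyond it has no other support.

## 3 Assembly of Finite Shapes

The problem under study is
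$$\mathrm{MinTileSet}=\{\langle S,c\rangle : S\text{ is a finite shape},\ c\in\mathbb Z^+,\ \mathrm C^{\rm tc}(S)\le c\}.$$

### 3.1 Copying an Assembly Across a Bridge

Fix a TAS that strictly self-assembles a finite shape $S$. For a cell $p$ and a unit vector $d$, write $(p,d)$ for the edge from $p$ to $p+d$. If this edge is a bridge, let $B(p,d)$ be the component containing $p+d$ after the edge is deleted. Call $(p,d)$ *outward* if $B(p,d)$ does not contain the seed.

**Lemma 3.1.** *Let $(p,d)$ and $(q,d)$ be bridges, with $(q,d)$ outward. Let $\alpha'$ and $\alpha$ be terminal assemblies such that $\alpha'(p)$ and $\alpha(q)$ have the same glue on side $d$. Let $\theta$ be translation by $q-p$.*

*(a) If $z\in B(p,d)$ is joined to $p$ by a path of bridges, then $\theta(z)\in B(q,d)$.*

*(b) If $(p,d)$ is also outward, then $\theta(B(p,d))=B(q,d)$.*

*Proof.* The cell $q$ is tiled before any cell of $B(q,d)$, and no other cell of $S\setminus B(q,d)$ touches $B(q,d)$. So $\alpha$ remains producible when $B(q,d)$ is erased.

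Starting from this assembly, put $\alpha'(z)$ at $\theta(z)$ for each cell $z$ in question. For (a), proceed outward from $p$ along the bridges. For (b), follow an order in which $\alpha'$ can be assembled. The first tile binds to $\alpha(q)$ by (F2), and each later tile binds with strength at least 2 to earlier ones.

Inductively, $\theta(z)$ is $q+d$ or touches $B(q,d)$, and it is not $q$ because $z\ne p$. It is therefore vacant, and the tile attaches. By (F1) it lies in $S$, hence in $B(q,d)$. This proves (a) and one inclusion of (b). Exchanging $p$ and $q$ gives the other. □

### 3.2 $\Sigma_2^{\mathsf P}$-completeness of the Minimum Tile Set Problem

**Theorem 3.2** (Bryans et al. [2]). $\mathrm{MinTileSet}$ *is $\Sigma_2^{\mathsf P}$-complete under polynomial-time many-one reductions.*

*Proof.* One tile type per cell always suffices, so for membership we may assume $c<|S|$. A TAS with at most $c$ types and its seed in $S$ then has a description of polynomial size. It fails to strictly self-assemble $S$ exactly when some sequence of at most $|S|$ attachments either leaves $S$ or reaches a terminal assembly that misses a cell of $S$. Thus the problem is in $\Sigma_2^{\mathsf P}$.

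For hardness, let $\varphi=\exists x\,\forall y\,\psi(x,y)$, where $x=(v_1,\dots,v_n)$, $y=(v_{n+1},\dots,v_N)$, and $\psi$ is a disjunction of terms $C_1,\dots,C_k$ with $k\geq1$. We construct an instance $\langle S,c\rangle$.

**The circuit.** Put $I=2N+2$ and $J=k+2$, and name the literals $z_{2h}=v_h$ and $z_{2h+1}=\neg v_h$. The *sites* are the pairs $(i,j)$ with $0\le i\le I$ and $0\le j\le J$. The *level* of $(i,j)$ is $i+j$. Its left input $a$ is the right output of $(i-1,j)$, and its right input $b$ is the left output of $(i,j-1)$. Its outputs are as follows.

| Site | Left output | Right output |
|---|---|---|
| $i=0$ or $j\le1$ | $0$ | $0$ |
| variable site $(2h,2)$, $1\le h\le N$ | $v_h$ | $\neg v_h$ |
| any other $(i,2)$ with $i\ge1$ | $a$ | $0$ |
| $(1,j)$ with $j\ge3$ | $0$ | $1$ |
| $(i,j)$ with $1<i<I$, $j\ge3$ | $b$ if $j<J$, else $0$ | $a\wedge b$ if $z_i$ occurs in $C_{j-2}$, else $a$ |
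| $(I,j)$ with $j\ge3$ | $a\vee b$ | $0$ |

Column $i$ carries $z_i$ for $1<i<I$, row $j\ge3$ evaluates $C_{j-2}$, and column $I$ takes the disjunction. So the left output of $(I,J)$ is $\psi(x,y)$. Every other output that leaves the array is 0. All entries of the table are monotone in $a$ and $b$.

The sites $(2h,2)$ with $n<h\le N$ are *universal*. All other sites with $i,j\ge1$ are *gates*.

**The gadget.** Let $w=(I+1)(J+1)+5$, and give the sites distinct lengths $\ell\in\{2,\dots,w-4\}$. Site $(i,j)$ has its *hub* at the cell $w\cdot(i-j,\,i+j)$. In coordinates relative to the hub, its *trident* consists of the following.

* The *trunk* is the segment from $(0,-2)$ to $(0,\ell)$. Its lowest cell is the *socket*, and its $\ell$ cells above the hub form the *tag*.
* The *right arm* is the path $(1,0)\to(w-1,0)\to(w-1,w-2)\to(w-1-\ell,w-2)$ of three straight segments. Its corner $(w-1,w-2)$ is its *tip*.
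* The *left arm* is the mirror image of the right arm.

Five more cells are named but do not belong to the trident: the *plug* $(0,-3)$, the *input holes* $(\pm2,-1)$, and the *output holes* $(\pm(w-2),w-1)$.

```
 w-1   . o . . . . . . . . . o .
 w-2   T # # # . . . . . # # # T      #  arm
       # . . . . . . . . . . . #      T  tip
       # . . . . . | . . . . . #      |  trunk
       # . . . . . | . . . . . #      H  hub
       # . . . . . | . . . . . #      s  socket
   0   # # # # # # H # # # # # #      p  plug
  -1   . . . . o . | . o . . . .      o  hole
  -2   . . . + + t s t + + . . .
  -3   . . . . . + p + . . . . .
```

*Figure 1: A trident, drawn with $w=7$ and $\ell=3$. The cells marked `+` and `t` are parts of the arms of the two sites that feed it, with `t` marking their tips.*

The output hole at the start of a wire is the same cell as the input hole at its end, and it touches one arm cell of each site. The only other contacts between sites are those in the figure: a socket touches two tips, and a plug touches the two cells below them. In particular:

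* **(G)** A hole has at most two neighbors among all these cells, and each cell of an arm has at most one neighbor outside that arm.

**The pieces.** A gate has one *piece* for each input pair $(a,b)\in\{0,1\}^2$ and, if it is a variable site, for each value of its variable. The piece consists of the trident, the plug, the holes of the inputs equal to 0, and the holes of the resulting outputs equal to 1.

If a gate supplies the left input of a universal site, each of its pieces also includes that site's trident and left output hole, which represents the value 1. If it supplies the right input, each of its pieces includes that site's trident and right output hole, which represents the value 0.

There are two more pieces, the *frames*. One is the right arm of site $(0,0)$ together with the tridents of the sites $(i,0)$, $i\ge1$. The other is the left arm of site $(0,0)$ together with the tridents of the sites $(0,j)$, $j\ge1$.

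Every piece is a tree. (Wires into universal sites always carry 0, so their holes belong to no piece.) Let $r$ be the hub of site $(0,0)$, and let $M$ be the union of $\{r\}$ and all the pieces. The holes in $M$ are the input holes of the gates and the *final hole*, which is the left output hole of $(I,J)$.

**The shape.** To each piece separately, and to $M$, attach a vertical *stalk* of $w$ cells. The top cell of the stalk is the east neighbor of the plug for a gate piece, the cell $r$ for a frame, and the south neighbor of $r$ for $M$. Call the resulting shapes *branches*.

Place two translates of every branch side by side, with two empty columns between consecutive branches and the two copies of $M$ outermost. Put the bottom of every stalk at height 1. Join the stalks by a horizontal *spine* at height 0, running from the first stalk to the last. This is $S$.

```
 [M]  [P1] [P1] [P2] [P2]  ...  [M]
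  |    |    |    |    |          |
  +----+----+----+----+--- ... --+
```

*Figure 2: The shape $S$, where `P1`, `P2`, … are the pieces.*

A *tree cell* is a cell of a branch that is not in either copy of $M\setminus\{r\}$. A tree cell $p$ is joined by a bridge to its *parent* $p'$, the next cell toward the spine. Let $D(p)$ be the side of that bridge containing $p$. The *kind* of $p$ is the pair $(p-p',\,D(p)-p)$. Set
$$c=(\text{number of spine cells})+(\text{number of kinds}).$$

Both $S$ and $c$ are computable in polynomial time. Lemmas 3.3 and 3.6 below show that $\varphi$ is true if and only if $\mathrm C^{\rm tc}(S)\le c$. □

**Lemma 3.3.** *If $\varphi$ is true, then some TAS with $c$ tile types strictly self-assembles $S$.*

*Proof.* Fix $x$ such that $\psi(x,y)$ holds for all $y$. Use one type for each spine cell and one for each kind, and put the seed on the spine. Give each spine edge its own double glue. Give the edge between a tree cell and its parent a double glue labeled by that cell's kind. This is consistent because the kind of a cell determines the kinds of its children. On the west and east sides of the type of $r$, put the double glues that start the two frames.

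Now add single glues for the wires that enter gates.

* A tip that sends along such a wire $e$ gets the glue $(e,\varepsilon)$ on the side facing the socket. Here $\varepsilon=1$ if its piece contains the hole of $e$, and $\varepsilon=0$ otherwise.
* The socket of a gate piece with inputs $(a,b)$ on wires $e,f$ gets $(e,a)$ on the west and $(f,b)$ on the east. At a variable site, do this only for the pieces that agree with $x$.

These rules depend only on kinds. For such a tip $p$, the set $D(p)$ is the last segment of its arm, with or without the hole. Its length and direction identify $e$, and the hole identifies $\varepsilon$. For such a socket $p$, the set $D(p)$ is the whole piece except the plug. No other cells have these kinds.

Consider how this system grows. A double glue pointing to a child admits only that child's type. The only types with two single glues are sockets, and they can use these glues only between the two tips that feed their gate. Those tips belong to different sites of one level, so no piece contains both. Hence the spine, the stalks, and the separate pieces grow exactly as drawn.

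In a copy of $M$, a socket that attaches between two tips starts its piece in the correct position. It also grows its own parent, the plug. Backward growth stops there, because the plug's parent side faces the cell below the right-hand tip, which was occupied before that tip. So no tile is ever placed outside $S$.

In a terminal assembly, both frames are complete. By induction on the level, every gate has grown the piece that matches the bits on its two incoming tips. A universal trident can be entered only through its socket, so it is grown entirely by whichever of the two competing pieces takes that socket. These outcomes define an assignment $y$, and the tips carry the values of the circuit on $(x,y)$.

Each input hole of a gate is covered by the sender if its bit is 1, and by the receiver if its bit is 0. The final hole is covered because $\psi(x,y)=1$. Thus both copies of $M$ are filled. □

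For the converse, fix a TAS with at most $c$ types that strictly self-assembles $S$, and fix a terminal assembly $\alpha$. The *reference cells* are the spine cells and the tree cells of branches that do not contain the seed. Every branch appears twice, so every kind occurs among the reference cells. Fix also a copy of $M$ whose branch does not contain the seed, and call it simply $M$.

**Lemma 3.4.**

*(a) Two distinct reference cells have the same type in $\alpha$ only if they are tree cells of the same kind. Consequently, every tile type occurs at a reference cell and has a double glue.*

*(b) Suppose a producible assembly has type $t$ at the hub of a site $g\ne(0,0)$ in $M$, and $t$ has a double glue on its west or east side. Then $t=\alpha(q)$ for a reference cell $q$ that is the hub of $g$ in some piece.*

*Proof.* (a) Let $\alpha(p)=\alpha(q)$ with $p\ne q$. Suppose first that both cells are on the spine, with $p$ west of $q$. By (F1) and (F2), both have neighbors to the west and east. At least one of $(q,\text{east})$ and $(p,\text{west})$ is outward. Lemma 3.1(a) then translates an end of the spine to a cell outside $S$, a contradiction.

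So let $p$ be a tree cell, and let $d$ point to its parent. If both cells are copies of $r$, they have the same kind. Otherwise, exchanging them if necessary, assume that $q$ is not a copy of $r$, so that every edge at $q$ is a bridge. By (F1) and (F2), $(q,d)$ is such an edge.

If $(q,d)$ were outward, Lemma 3.1(a) would put a nonzero translate of the spine inside $S$. This is impossible, since the spine is the unique longest horizontal segment of $S$. Hence $(q+d,-d)$ is outward, as is $(p+d,-d)$. These two bridges carry the same glue, so Lemma 3.1(b) gives
$$B(q+d,-d)-q=D(p)-p.$$
If $q$ were on the spine, $B(q+d,-d)$ would contain $q$ and a whole outermost branch, and would be larger than $D(p)$. So $q$ is a tree cell with parent $q+d$, and it has the same kind as $p$.

The reference cells therefore use at least $c$ types, which is all of them. Each has a double glue by (F2).

(b) By (a), $t=\alpha(q)$ for some reference cell $q$. The edge from the hub of $g$ into its tag is an outward bridge, so $t$ has a north double glue. Thus $q$ has a north neighbor and a horizontal neighbor in $S$, and $(q,\text{north})$ is a bridge.

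Suppose this bridge is not outward. Then $B(q,\text{north})$ contains a whole stalk joined to $q$ by bridges: the stalk above $q$ if $q$ is on the spine, and the stalk of its own branch otherwise. Lemma 3.1(a) translates this stalk into the tag, which is too short to hold it.

So the bridge is outward. By Lemma 3.1(b), $B(q,\text{north})$ is a vertical dead-end segment with the length $\ell\ge2$ of site $g$. The only cells with a horizontal neighbor and such a segment above them are hubs, and $\ell$ identifies the site. □

We now choose a convenient order of assembly. From here on, regard the two frames as additional gates, each with one piece, whose hubs are those of sites $(1,0)$ and $(0,1)$.

The *entrance* of an ordinary gate is its trunk together with its plug. The gate is *ready* when both tips beside its socket are occupied. The entrance of a frame is the trunk through its hub together with its arm of site $(0,0)$. Frames are always ready. Different entrances do not touch.

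Start from $\alpha$ with $M\setminus\{r\}$ erased. This assembly is producible, since $M$ lies beyond an outward bridge that ends at $r$. Allow two *moves*:

1. Attach any tile that can attach in the entrance of a ready gate.
2. *Fire* a gate that has not yet fired. This is allowed when its hub holds $\alpha(q)$, where the reference cell $q$ is the corresponding hub in one of the gate's pieces. Copy the tiles of the descendants of $q$ into $M$, parents first, omitting any occupied cell together with its descendants. We say that the gate has *chosen* that piece.

Call the assemblies obtained in this way *orderly*. They are producible by (F2).

**Lemma 3.5.** *In an orderly assembly that is not terminal, some move is available. Moreover, any ready gate that has not fired can be fired after moves in its own entrance alone.*

*Proof.* In an orderly assembly, each arm outside the entrances is either full or empty. No tile copied by firing has a double glue facing a vacant cell, since by (F1) its double glues point only to its parent and children.

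We claim that no tile can attach outside the ready entrances by single glues alone. There are four sorts of vacant cell to check.

* A cell of an empty arm has at most one occupied neighbor, by (G).
* If a gate is not ready, then its entrance, its own arms, and one of its incoming arms are empty. So each cell of its entrance has at most one occupied neighbor.
* A trunk that is not part of an entrance is filled as soon as any arm touching it is filled. Until then its cells have no occupied neighbor.
* A hole has at most two neighbors in $S$. Any tile placed there has a double glue by Lemma 3.4(a), and this glue faces one of those neighbors by (F1). At most one single glue can therefore bind.

Now suppose that some tile can attach. If it can attach in a ready entrance, that is a move. Otherwise it binds by a double glue, necessarily to a tile in a ready entrance. The only vacant cells of $S$ bordering a ready entrance from outside are the two cells beside the hub of an unfired gate. So that hub has a west or east double glue, and the gate can fire by Lemma 3.4(b).

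For the second statement, let $g$ be ready and unfired, and make moves until the assembly is terminal. Since $M$ is then full, $g$ fires at some point. Before it fires, no cell bordering its entrance changes. The moves made in its entrance, and the firing itself, therefore remain valid when all the other moves are omitted. □

**Lemma 3.6.** *If some TAS with at most $c$ tile types strictly self-assembles $S$, then $\varphi$ is true.*

*Proof.* By Lemma 3.5, we can fire the frames and then the other gates level by level, in any order we like within a level. Do so through level $2n+2$. The pieces chosen at the first $n$ variable sites define an assignment $x$. No universal trident has yet been tiled.

Let $y$ be arbitrary, and continue from this same assembly. For $h>n$, the two gates that feed site $(2h,2)$ both have level $2h+1$. Fire the left one first if $y$ sets $v_h=1$, and the right one first otherwise. The first gate tiles the universal trident and the output hole for that value. The second is stopped at the socket.

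When all gates have fired, any remaining moves affect only entrances. By Lemma 3.5 these moves lead to a terminal assembly, so every hole of $M$ must already be covered.

Consider a wire into a gate. Its hole is covered, so either the sender's chosen output is 1 or the receiver's chosen input is 0. That is,
$$\text{bit read}\ \le\ \text{bit sent}.$$
The variable sites send exactly the literals of $(x,y)$, and all rules in the table are monotone. By induction on the level, every bit sent is at most its true value in the circuit on $(x,y)$.

The final hole is covered, so site $(I,J)$ sends 1 on its left output, and hence $\psi(x,y)=1$. Since $x$ was fixed before $y$ was chosen, $\varphi$ is true. □

### 3.3 A Finite Shape Whose Smallest Tile Systems Are Not Directed

**Corollary 3.7** (Bryans et al. [2]). *Some finite shape $S$ satisfies $\mathrm C^{\rm tc}(S)<\mathrm C^{\rm dtc}(S)$.*

*Proof.* Apply the reduction to $\forall v_1\,(v_1\vee\neg v_1)$. By Lemma 3.3, $\mathrm C^{\rm tc}(S)\le c$. In any TAS for $S$ with at most $c$ types, the two firing orders in Lemma 3.6 tile the universal socket from reference cells of different kinds, one entered from the west and one from the east. Their types differ by Lemma 3.4(a), so the TAS is not directed. □

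## 4 Conclusion

The hardness of the minimum tile set problem follows from two observations. The glue on an outward bridge determines the shape beyond it, and a monotone circuit needs only one-sided checks on its wires. The argument does not address two natural questions.

1. It needs the tile budget to be exact, because every tile type must occur at a reference cell. Can the construction be made to tolerate spare types, and so bear on the approximation questions raised in [2]?
2. The system of Lemma 3.3 uses cooperative binding only at the sockets. Can this use be removed, giving the same theorem at temperature 1?
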